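\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\nt}{\noindent}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Qb}{\overline{\bf Q}}
\newcommand{\Res}{\mathop{\rm Res}\nolimits}

\begin{document}

\begin{center}
{\bf Hermite Constants with Splitting Conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\nt {\bf 1. Introduction:}
Hermite's constant measures how long the shortest vector in a lattice of
covolume one can be. It has been studied since the middle of the nineteenth
century, and it is known in only a handful of ranks.

\medskip

Over a number field, the corresponding bound of Bombieri and Vaaler (\cite{BV})
grows with the discriminant. Roy and Thunder (\cite{RT}) and Zhang (\cite{Z})
found that the discriminant disappears if the vector may have arbitrary algebraic
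coordinates. Gaudron and R\'emond (\cite{GR}) then attached Hermite constants to
every algebraic extension of $\Q$, and computed those of $\Qb$ exactly.

\medskip

The next fields to consider are the ones defined by splitting conditions, such as
the totally real or the totally $p$-adic numbers. The earlier work on heights in
these fields that is closest to this paper concerns the standard lattice of rank
two. Lower bounds were proved by Bombieri and Zannier (\cite{BZ}) and sharpened by
Fili, Petsche and Pritsker (\cite{FP}, \cite{FPP}). The upper bounds of \cite{BZ}
and \cite{Fi} are about twice as large (see also \cite{CF}).

\medskip

In this paper we compute the cost of a splitting condition in every rank. The
answer is an Euler product, with one factor for each condition. It is the exact
infimum of the essential minima of all lattices, and it is a lower bound for the
Hermite constant. In rank two it gives the Hermite constant up to an absolute
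factor, and asymptotically along sparse sets of primes. The proofs rest on
replacing each local norm by an average over the hyperplanes defined over the
local field.

\bigskip

We need some notation for lattices and heights before stating the results.

\begin{tabbing}
Let: \= $\C_v$ be the completed algebraic closure of $\Q_v$, for a place $v$ of $\Q$,\\
\> $\|\cdot\|$ be the Euclidean norm on $\C_\infty^n$ and the maximum norm on $\C_p^n$,\\
\> $S$ be a finite set of places of $\Q$ containing $\infty$,\\
\> $k_v\subset \C_v$ be a finite Galois extension of $\Q_v$, for each $v\in S$,\\
\> $F_S$ be the field of numbers whose conjugates lie in $k_v$ for all $v \in S$.
\end{tabbing}

Throughout, $n\ge 2$, and absolute values extend the usual ones on $\Q$. If $L$ is
a number field and $f$ is a function on the embeddings $\sigma:L\to\C_v$, then
$\langle f\rangle_v$ denotes the mean value of $f$.

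\medskip

Suppose $K$ is a number field and $A=(A_w)$ is an invertible $n\times n$ matrix
over the ad\`eles of $K$. If $L\supset K$, an embedding $\sigma:L\to\C_v$ determines
a place $w$ of $K$ and carries $A_w$ to a matrix $A_\sigma$ over $\C_v$. We call $A$
a {\it lattice} over $K$ if $\sum_v\langle\log|\det A_\sigma|\rangle_v=0$. (These are
the rigid adelic spaces of \cite{GR}, scaled to have covolume one.) The height
of $x\in\PP^{n-1}(\Qb)$ is:
$$h_A(x):=\sum_v\big\langle\log\|A_\sigma\sigma(x)\|\big\rangle_v .$$

The Hermite constant $c_n(F)$ of a field $F\subset\Qb$ is defined by
$$\log c_n(F):=\sup_A\ \inf_{x\in\PP^{n-1}(F)}h_A(x),$$
where $A$ varies over the lattices over number fields contained in $F$. Thus
$c_n(\Q)^2$ is the classical constant. At the other extreme there is:

\medskip

\nt {\bf Gaudron and R\'emond's Formula:}
$$\log c_n(\Qb)=\frac12\Big(\frac12+\frac13+\cdots+\frac1n\Big).$$

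This number is one of a family of local constants. Let $\Psi=\Gamma'/\Gamma$. If
$k$ is a finite extension of $\Q_p$, let $q$ be the size of its residue field, and
let $\tau$ be $\log p$ divided by its ramification index.

\medskip

\nt {\bf Definition (of the Euler product):} Set
$$r_j(k):=\left\{\begin{array}{ll}
\frac12\Psi(j) & \mbox{if } k=\C,\\[2pt]
\frac12\Psi(j/2) & \mbox{if } k=\R,\\[2pt]
-\tau/(q^j-1) & \mbox{if $k$ is $p$-adic,}\end{array}\right.$$
and then:
$$\kappa_n(k):=\frac1n\sum_{j=1}^n\big(r_j(k)-r_1(k)\big),\qquad
\kappa_n(S):=\sum_{v\in S}\kappa_n(k_v).$$

One checks that $\kappa_n(\C)=\log c_n(\Qb)$. In rank two:
$$\kappa_2(\C)=\frac14,\qquad \kappa_2(\R)=\frac{\log2}2,\qquad
\kappa_2(k)=\frac{\tau q}{2(q^2-1)}\ \mbox{ for $p$-adic $k$}.$$

After the local estimates of \S2 and the construction of points in \S3, we will
obtain the following two theorems in \S4.

\medskip

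\nt {\bf Euler Product Theorem:} Let $n\ge2$ and $\epsilon>0$.

\medskip

(i) For every lattice $A$ over a number field in $F_S$, the points of
$\PP^{n-1}(F_S)$ with $h_A<\kappa_n(S)-\epsilon$ lie on a hypersurface, whose degree
does not depend on $A$.

\medskip

(ii) There is such a lattice for which $h_A\ge\kappa_n(S)-\epsilon$ on all of
$\PP^{n-1}(F_S)$, while $h_A\le\kappa_n(S)+\epsilon$ on a Zariski dense subset of
$\PP^{n-1}(F_S)$.

\medskip

\nt In particular, $c_n(F_S)\ge e^{\kappa_n(S)}$.

\bigskip

\nt {\bf Hermite Constant Theorem:}

\medskip

(i) There is an absolute constant $C$ such that, for all $S$ and all choices of
the fields $k_v$,
$$e^{\kappa_2(S)}\le c_2(F_S)\le C\,e^{\kappa_2(S)}.$$

(ii) Let ${\cal P}$ be a set of primes of relative density zero. Fix $k_\infty$ and
fields $k_p$ with $\sum_{p\in{\cal P}}\kappa_2(k_p)=\infty$, and let $S(t)$ consist of
$\infty$ and the primes $p\le t$ in ${\cal P}$. Then:
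$$c_2(F_{S(t)})\sim e^{\kappa_2(S(t))}\quad\mbox{as } t\to\infty .$$

For example, if $k_\infty=\R$ and $k_p=\Q_p$, then (ii) reads:
$$c_2(F_{S(t)})^2\sim 2\prod_{p\in{\cal P},\ p\le t}p^{\,p/(p^2-1)},$$
and the factor $2$ becomes $\sqrt e$ if the numbers are not required to be totally
real. In \S5 we return to the standard lattice and compare with \cite{FPP}.

\bigskip

\nt {\bf Final Remarks:} Two questions are left open. I do not obtain the exact
value of $c_2(F_S)$ for a fixed $S$. And for $n\ge3$, the upper bound is proved only
for the lattices in part (ii) of the Euler Product Theorem, so it does not bound
$c_n(F_S)$ from above.

\medskip

Several of the methods have precedents. Producing split points by approximating
local polynomials is the method of the Fekete--Szeg\H o theorem, which Rumely proved
with splitting conditions on curves (\cite{Ru}). The use of the geometry of numbers
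for the approximation follows Smith (\cite{Sm}); see also \cite{BMQS} and \cite{QY}
for curves, and \cite{Sz} for higher dimensions without splitting conditions. The
interpolation basis in Lemma 2.2 is that of Chung and Yao (\cite{CY}). Deforming a
lattice to equalize its minima is an idea from \cite{GR}, and the deformation used
in \S4 is modeled on the multi-filtered spaces of Faltings and W\"ustholz
(\cite{FW}). The count of pairs in \S4 is the one in \cite{BZ} and in Gallagher's
larger sieve (\cite{Ga}).

\newpage

\nt {\bf 2. Averages over Hyperplanes:} This section is local. We fix $v\in S$ and
write $k=k_v$. After defining the averages, we prove three lemmas about them. The
first will bound heights from below, the second will produce points with
coordinates in $k$, and the third will bound their heights from above.

\medskip

A {\it unit form} is a linear form $\ell$ in $n$ variables whose coefficient vector
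lies in $k^n$ and has norm one. The isometries of $k^n$ act transitively on the
compact set of unit forms. Let $\nu^0$ be the invariant probability measure.

\medskip

\nt {\bf Definition 2.1:} A probability measure $\nu$ on the unit forms is
{\it admissible} if it has bounded density with respect to $\nu^0$. For such a
measure, and for $0\ne x\in\C_v^n$, let:
$$\phi(x):=\int\log|\ell(x)|\,d\nu(\ell),\qquad
b(\nu):=\int\log|\det(\ell_1,...,\ell_n)|\,d\nu(\ell_1)\cdots d\nu(\ell_n).$$

These integrals converge because of a small ball estimate. There is a constant
$C_\nu$ such that, for all $t>0$ and all $x\in\C_v^n$ of norm one,
$$\nu\{\ell\ |\ |\ell(x)|\le t\}\le C_\nu t. \eqno(1)$$
For archimedean $k$ this bounds the area of a band on a sphere. (If $k=\R$, use the
larger of the real and imaginary parts of $x$.) For $p$-adic $k$, some coordinate
of $x$ has absolute value one, and the condition confines the corresponding
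coefficient of $\ell$ to a ball of radius $t$ once the others are fixed.

\medskip

The number $|\det(\ell_1,...,\ell_n)|$ is the product of the distances from each
$\ell_j$ to the span of its predecessors. That distance is at least $|\ell_j(x)|$,
for any vector $x$ of norm one killed by the predecessors. So (1) gives:
$$\mbox{Prob}\big(|\det(\ell_1,...,\ell_n)|\le t\big)\le nC_\nu t^{1/n}. \eqno(2)$$

It follows that $-\infty<b(\nu)\le0$, and that
$$\log\|x\|-C_\nu\le\phi(x)\le\log\|x\|. \eqno(3)$$

Next, let $\phi_t(x)=\int\log\max(|\ell(x)|,t\|x\|)\,d\nu(\ell)$ for $0<t<1$. By (1)
we have $0\le\phi_t-\phi\le C_\nu t$. On vectors of norm close to one, the integrand
is bounded and Lipschitz in both $\ell$ and $x$. Hence $\phi$ is uniformly continuous
there, and the law of large numbers for $\phi_t$ holds uniformly in $x$. This has two
consequences.

\medskip

First, $\phi$ is a uniform limit of finite averages of the functions
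$\log\max(|\ell(x)|,t\|x\|)$, so it defines a continuous semipositive metric on
${\cal O}(1)$ in the sense of \cite{Z}.

\medskip

Second, fix $\epsilon>0$ and choose between $D$ and $D+n$ unit forms independently
according to $\nu$. Then with probability tending to one as $D\to\infty$, every
product $P$ of $D$ of them satisfies:
$$|P(x)|\le e^{D(\phi(x)+\epsilon)}\quad\mbox{for all } x\ne0. \eqno(4)$$

Let $M=\binom{D+n-1}{n-1}$ be the number of monomials of degree $D$. For vectors
$x_1,...,x_M$, let $V(x_1,...,x_M)$ be the determinant of the values of these
monomials. It is nonzero exactly when the points lie on no hypersurface of
degree $D$.

\medskip

\nt {\bf Determinant Lemma 2.2:} Given $\nu$ and $\epsilon>0$, for all large $D$ and
all nonzero $x_1,...,x_M\in\C_v^n$:
$$\frac1{DM}\log|V(x_1,...,x_M)|\le\frac1M\sum_{i=1}^M\phi(x_i)-\frac{b(\nu)}n+\epsilon .$$

{\bf Proof:} Take $D+n-1$ linear forms $\ell_j$. For each set $J$ of $n-1$ indices,
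let $P_J=\prod_{j\notin J}\ell_j$. There are $M$ such products. I claim that the
determinant of their coefficients is:
$$\Theta=\pm\prod_{|I|=n}\det(\ell_I).$$

Indeed, suppose that every $\det(\ell_I)$ is nonzero, over any field. Then $P_J$
vanishes at the common zero of the forms indexed by $J'$ if and only if $J\ne J'$,
so $\Theta\ne0$. Thus $\Theta$ is a primitive integer polynomial whose irreducible
factors are among the $\det(\ell_I)$. By symmetry they all have the same exponent.
There are $\binom{D+n-1}{n}=DM/n$ of them, and $\Theta$ has degree $DM$, so the
exponent is one.

\medskip

Now choose the $\ell_j$ at random. The mean of the $\log|\det(\ell_I)|$ is
nonpositive, with expectation $b(\nu)$. By Markov's inequality it is at least
$b(\nu)-\epsilon/3$ with probability bounded away from zero. So for large $D$ we can
arrange this together with (4), the latter with $\epsilon/3$ in place of $\epsilon$.
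Then
$$|\Theta|\cdot|V(x_1,...,x_M)|=|\det(P_J(x_i))|\le M!\,\prod_ie^{D(\phi(x_i)+\epsilon/3)},$$
and the lemma follows because $\log M!=o(DM)$.

\bigskip

\nt {\bf Splitting Lemma 2.3:} Given $\nu$ and $\epsilon>0$, for all large $D$ there
are forms $P_1,...,P_{n-1}$ of degree $D$ over $k$ which satisfy (4) and have the
following property. If $G_1,...,G_{n-1}$ are forms of degree $D$ over $k$ and
$$|G_i(x)-P_i(x)|\le e^{D(\phi(x)-\epsilon)}\quad\mbox{for all $i$ and all } 0\ne x\in\C_v^n,$$
then the $G_i$ have exactly $D^{n-1}$ common zeros in $\PP^{n-1}(\C_v)$, and all of
them lie in $\PP^{n-1}(k)$.

\medskip

{\bf Proof:} Choose unit forms $\ell_{ij}$ independently, for $i\le n-1$ and
$j\le D$, and let $P_i=\prod_j\ell_{ij}$. Each tuple $(j_1,...,j_{n-1})$ determines a
{\it vertex}, namely a vector $x\in k^n$ of norm one killed by all the $\ell_{ij_i}$.
At this vertex, put $u_i=\prod_{j\ne j_i}\ell_{ij}(x)$. Let $\delta=e^{-\sqrt D}$. With
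probability tending to one, (4) holds and:

\medskip

(a) any $n$ of the forms $\ell_{ij}$ have $|\det|\ge\delta$;

\medskip

(b) $|u_i|\ge e^{D(\phi(x)-\epsilon/2)}$ for every vertex $x$ and every $i$.

\medskip

For (a), use (2). For (b), note that $\log|u_i|$ is a sum of $D-1$ independent terms
once $x$ is fixed. They have mean $\phi(x)$, and by (1) they have exponential tails
uniformly in $x$. By Chernoff's bound, (b) fails at a given vertex with exponentially
small probability, and there are only $D^{n-1}$ vertices.

\medskip

Fix such a choice, and a vertex $x$. For any unit form $\ell$,
$$|\det(\ell,\ell_{1j_1},...,\ell_{n-1,j_{n-1}})|
=|\ell(x)|\cdot\|\ell_{1j_1}\wedge\cdots\wedge\ell_{n-1,j_{n-1}}\|.$$
By (a), the wedge product has norm at least $\delta$, and $|\ell_{ij}(x)|\ge\delta$
whenever $j\ne j_i$. Choose a unit form $\ell_0$ with $\ell_0(x)=1$. For
$y\in\C_v^{n-1}$, let $z(y)$ be the solution of $\ell_0(z)=1$ and
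$\ell_{ij_i}(z)=y_i$. On the polydisc $|y_i|\le\delta^3$ we then have
$\|z(y)-x\|=O(\delta^2)$. So for large $D$,
$$P_i(z(y))=u_iy_i(1+O(D\delta))\quad\mbox{and}\quad\phi(z(y))\le\phi(x)+\epsilon/4 .$$

Together with (b), this gives $G_i(z(y))/u_i=y_i+E_i(y)$, where $E_i$ is a
polynomial over $k$ which satisfies, on the polydisc,
$$|E_i|\le O(D\delta^4)+e^{-\epsilon D/4}=o(\delta^3).$$
By Cauchy's estimates, $y\mapsto-E(y)$ is a contraction of the polydisc of half the
radius, with Lipschitz constant $o(1)$. It preserves the points over $k$, so its
fixed point is a nondegenerate common zero of the $G_i$ in $\PP^{n-1}(k)$.

\medskip

Distinct vertices give distinct zeros, since some $\ell_{ij}$ has size at most
$\delta^3$ at one and at least $\delta/2$ at the other, and both vectors have norm
$1+o(1)$. We have found $D^{n-1}$ isolated zeros. By the refined B\'ezout theorem
(\cite{Fu}, Example 12.3.1), the degrees of the irreducible components of the zero
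set add up to at most $D^{n-1}$, so there are no others.

\bigskip

Recall Poisson's formula for the resultant of $n$ forms in $n$ variables. If $n-1$
of the forms are fixed, then either the resultant vanishes whatever the remaining
form $G$ may be, or it equals $\pm\prod_iG(x_i)$. Here the vectors $x_i$ represent the
common zeros of the fixed forms, with multiplicity, and do not depend on $G$ or on
its degree.

\medskip

\nt {\bf Resultant Lemma 2.4:} Let $G_1,...,G_{n-1}$ be forms of degree $D$ over
$\C_v$ with $|G_i|\le\Lambda e^{D\phi}$. Suppose that
$\Res(G_1,...,G_{n-1},\ell)=\prod_i\ell(x_i)$ for $D^{n-1}$ nonzero vectors $x_i$. Then:
$$\frac1{D^{n-1}}\sum_i\phi(x_i)\le b(\nu)+\frac{n-1}D\log\Lambda .$$
At any finite place, the same holds with $\log\|\cdot\|$ in place of $\phi$ and $0$
in place of $b(\nu)$.

\medskip

{\bf Proof:} The hypothesis says that
$\log|G_j(x)|\le\log\Lambda+D\int\log|\ell(x)|\,d\nu$. So Poisson's formula gives
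$$\log|\Res(...,G_j,...)|\le d\log\Lambda+D\int\log|\Res(...,\ell,...)|\,d\nu(\ell),$$
where $d$ is the product of the degrees of the other entries. Start from
$$\sum_i\phi(x_i)=\int\log|\Res(G_1,...,G_{n-1},\ell)|\,d\nu(\ell)$$
and replace the $G_j$ one at a time. Each replacement contributes
$D^{n-2}\log\Lambda$. What remains at the end is $D^{n-1}b(\nu)$, since the resultant
of linear forms is their determinant.

For the last statement, the coefficients of the $G_j$ are bounded by $\Lambda$, and
the resultant is an integer polynomial of degree $D^{n-2}$ in each $G_j$. Now apply
Gauss's lemma to the product $\prod_i\ell(x_i)$.

\bigskip

It remains to identify the constants. Let $\phi^0$ be the function attached to
$\nu^0$. By invariance, $\phi^0(x)-\log\|x\|$ takes a single value $a_v$ on the
nonzero vectors of $k^n$.

\medskip

\nt {\bf Lemma 2.5:} $b(\nu^0)/n-a_v=\kappa_n(k)$.

\medskip

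{\bf Proof:} Let $z_j$ be a random vector in $k^j$, Gaussian if $k$ is archimedean,
and uniform on the integral vectors otherwise. If we use the distribution of $z_n$
in place of $\nu^0$, then $b(\nu^0)/n$ and $a_v$ change by the same amount. After this
change, $|\ell(x)|$ is distributed like $\|z_1\|$ when $x\in k^n$ has norm one, and the
distance from $\ell_j$ to the span of its predecessors is distributed like
$\|z_{n-j+1}\|$.

So it suffices to see that the expectation of $\log\|z_j\|$ is $r_j(k)$, up to a
constant independent of $j$. For archimedean $k$ this is the logarithmic moment of a
Gamma distribution. For $p$-adic $k$ the expectation is $-\tau\sum_{s\ge1}q^{-js}$.

\newpage

\nt {\bf 3. The Construction of Split Points:} We now put the local averages
together to form a height on all algebraic points.

\medskip

Call a number field $K\subset F_S$ {\it full} if $K_w\cong k_v$ for every place $w$
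above every $v\in S$. Full fields exist, by weak approximation and Krasner's lemma.
One takes a root of a rational polynomial which is close, at each $v\in S$, to a
squarefree product of minimal polynomials of generators of $k_v$. A number field
between a full field and $F_S$ is again full, so we may always assume that our
lattices are given over full fields.

\medskip

\nt {\bf Definition 3.1:} A {\it weighting} of a lattice $A$ over $K$ is a choice of
an admissible measure $\nu_w$ over $K_w$, for each place $w$ above $S$. We transport
these measures by embeddings, as we did the matrices $A_w$, and set:
$$g(x):=\sum_{v\in S}\big\langle\phi_\sigma(A_\sigma\sigma(x))\big\rangle_v
+\sum_{v\notin S}\big\langle\log\|A_\sigma\sigma(x)\|\big\rangle_v,\qquad
b:=\sum_{v\in S}\big\langle b(\nu_\sigma)\big\rangle_v .$$

By (3), $g$ differs from $h_A$ by a bounded amount, so it is bounded below on
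$\PP^{n-1}(\Qb)$. When all the measures are invariant we write $g^0$ and $b^0$. With
$a=\sum_{v\in S}a_v$, Lemma 2.5 gives:
$$g^0=h_A+a\ \mbox{ on }\PP^{n-1}(F_S),\qquad b^0/n-a=\kappa_n(S). \eqno(5)$$

\nt {\bf Lemma 3.2:} Given $\epsilon>0$, there is a degree $D$, independent of $A$,
with the following property. If $x_1,...,x_M\in\PP^{n-1}(\Qb)$ lie on no hypersurface
of degree $D$, then the mean of the $g^0(x_i)$ is at least $b^0/n-\epsilon$.

\medskip

{\bf Proof:} Applying a matrix to all the $x_i$ multiplies $V$ by the $DM/n$-th power
of its determinant. So by the product formula,
$$\sum_v\big\langle\log|V(A_\sigma\sigma(x_1),...,A_\sigma\sigma(x_M))|\big\rangle_v=0 .$$
Use Lemma 2.2 at the places in $S$, with $\epsilon/|S|$ in place of $\epsilon$, and use
$|V(y_1,...,y_M)|\le\prod\|y_i\|^D$ at the other places.

\bigskip

For the opposite inequality we need one result from Arakelov theory. It is the
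arithmetic Nakai--Moishezon criterion, combined with the theorem of successive
minima, which passes from heights of points to heights of subvarieties. (See
\cite{Z}, \S1, and \cite{CM} for the criterion with continuous metrics.)

\medskip

\nt {\bf Zhang's Theorem:} Suppose that the functions $\psi_w$ define a continuous
semipositive adelic metric on ${\cal O}(1)$ over $\PP^{n-1}_K$, the norm of a linear
form $\ell$ at $x$ being $|\ell(x)|e^{-\psi_w(x)}$. Suppose that the height
$\sum_v\langle\psi_\sigma(\sigma(x))\rangle_v$ has a positive lower bound on
$\PP^{n-1}(\Qb)$. Then for arbitrarily large $D$, the forms of degree $D$ over $K$ have
a basis $s_1,...,s_M$ with $|s_j|\le e^{D\psi_w}$ at every place $w$.

\bigskip

\nt {\bf Theorem 3.3 (Existence of Split Points):} Given a weighted lattice, let $m$
be the infimum of $g$ on $\PP^{n-1}(\Qb)$. Then for every $\beta>b-(n-1)m$, the set
$$\{x\in\PP^{n-1}(F_S)\ |\ g(x)\le\beta\}$$
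is Zariski dense.

\medskip

{\bf Proof:} Fix a small $\epsilon>0$. Let $c_w=m-\epsilon$ if $w$ is archimedean, and
$c_w=0$ otherwise. Let $\psi_w(x)=\phi_w(A_wx)-c_w$ for $w$ above $S$, and
$\psi_w(x)=\log\|A_wx\|$ for the other $w$. This metric is semipositive by \S2, and its
height is $g-m+\epsilon\ge\epsilon$. Take a large $D$ and a basis $s_j$ from Zhang's
Theorem.

\medskip

For each $w$ above $S$, take the forms $P_{i,w}$ of the Splitting Lemma, and a scalar
$\lambda_w\in K_w$ with
$$\log|\lambda_w|=D(2\epsilon-c_w)+O(1).$$
Write $\lambda_wP_{i,w}(A_wx)=\sum_jt_{ijw}s_j(x)$, with $t_{ijw}\in K_w$. By strong
approximation there are elements $t_{ij}\in K$, integral away from $S$, such that
$|t_{ij}-t_{ijw}|\le C_K$ for all $w$ above $S$. Here $C_K$ depends only on $K$. Let
$G_i=\sum_jt_{ij}s_j$.

\medskip

For $w$ above $S$ and $D$ large,
$$|\lambda_w^{-1}G_i(A_w^{-1}x)-P_{i,w}(x)|\le O(M)\,e^{D(\phi_w(x)-2\epsilon)}
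\le e^{D(\phi_w(x)-\epsilon)}.$$
So the $G_i$ have exactly $D^{n-1}$ common zeros, and these are all rational over
$K_w$. Since this holds for every $w$ above $S$, the zeros lie in $\PP^{n-1}(F_S)$.

\medskip

To bound their heights, note that
$$|G_i(A_w^{-1}x)|\le\left\{\begin{array}{ll}
e^{D(\phi_w(x)-c_w+4\epsilon)} & \mbox{for $w$ above $S$,}\\[2pt]
\|x\|^D & \mbox{for the other $w$.}\end{array}\right.$$
Represent the zeros by algebraic vectors $x_i$ such that
$\Res(G_1,...,G_{n-1},\ell)=\prod_i\ell(x_i)$. Then
$$\Res(G_1\circ A_w^{-1},...,G_{n-1}\circ A_w^{-1},\ell)=\prod_i\ell\big(A_wx_i/\det A_w\big).$$
Apply the Resultant Lemma at each embedding, and add up over all places. The terms
$\log|\det A_\sigma|$ cancel, and we find:
$$\frac1{D^{n-1}}\sum_ig(x_i)\le b+(n-1)\big(-m+\epsilon+4|S|\epsilon\big).$$

For small $\epsilon$ the right side is less than $\beta$. Since $g\ge m$, the
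proportion of the $x_i$ with $g(x_i)\le\beta$ is then bounded away from zero,
independently of $D$.

On the other hand, a hypersurface of degree $r$ contains at most $rD^{n-2}$ of the
$x_i$. Indeed, the $G_i$ have only finitely many common zeros, so $n-2$ general linear
combinations of them meet the hypersurface in a finite set, and B\'ezout's theorem
applies. Letting $D\to\infty$ proves the density.

\bigskip

\nt {\bf Conclusion:} If $m$ is close to $b/n$, then so is $b-(n-1)m$, and the bounds
in Lemma 3.2 and Theorem 3.3 meet. The only obstacle is therefore the presence of
exceptionally small algebraic points. We will remove them in two ways, first by
changing the lattice and then by changing the weighting.

\newpage

\nt {\bf 4. The Euler Product and the Hermite Constant:} We can now prove the two
theorems from \S1.

\bigskip

{\bf Proof of the Euler Product Theorem:} Take $D$ from Lemma 3.2. By (5), any $M$
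points of $\PP^{n-1}(F_S)$ with $h_A<\kappa_n(S)-\epsilon$ lie on a hypersurface of
degree $D$. Hence all such points lie on one, which is (i). For (ii), I claim that for
every $\epsilon>0$ there is a lattice satisfying:
$$g^0(x)\ge b^0/n-\epsilon\quad\mbox{for {\it all} } x\in\PP^{n-1}(\Qb).$$

Granting the claim, (5) shows that $h_A\ge\kappa_n(S)-\epsilon$ on $\PP^{n-1}(F_S)$.
Theorem 3.3 gives a Zariski dense subset of $\PP^{n-1}(F_S)$ on which
$g^0\le b^0/n+n\epsilon$, that is, on which $h_A\le\kappa_n(S)+n\epsilon$. Since
$\epsilon$ is arbitrary, this is (ii).

\medskip

{\bf Proof of the claim:} Keep the same $D$. Let $\rho$ be the representation of
${\rm SL}_n$ on $\Q^M$ for which the vector $x^{(D)}$ of monomials of degree $D$
satisfies $(\gamma x)^{(D)}=\rho(\gamma)x^{(D)}$. It is irreducible, and it is defined
over $\Z$.

\medskip

Let $(\gamma_1,\alpha_1),...,(\gamma_R,\alpha_R)$ list the pairs in which, for some
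$i\ne j$, the matrix $\gamma$ is $1$ or $1+E_{ij}$, and the vector $\alpha\in\Z^n$ is
$\pm({\bf e}_i-{\bf e}_j)$. Each pair defines a one-parameter subgroup
$\gamma^{-1}{\rm diag}(t^{\alpha})\gamma$. These subgroups generate ${\rm SL}_n$, since
their products include all the elementary matrices.

\medskip

Let $H$ be a large constant, to be chosen last, and let $B=DM$. For a sufficiently
large integer $d\ge2RB$, we can find disjoint finite sets ${\cal P}_1,...,{\cal P}_R$
of primes outside $S$ such that:
$$\Big|\frac1d\sum_{p\in{\cal P}_r}\log p-H\Big|\le1\quad\mbox{for all } r.$$
(Choose them greedily among the primes below $e^d$.) Let $K\subset F_S$ be a full
field containing a root of a polynomial of degree $d$ which is Eisenstein at all of
these primes and splits over $\Q_v$ for all $v\in S$. Call the root $\pi$. For $w$
above $p\in{\cal P}_r$, let
$$A_w={\rm diag}(\pi^{-\alpha_r})\,\gamma_r,\quad\mbox{so that}\quad
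\|A_\sigma y\|=\max_i\ p^{\alpha_{r,i}/d}\,|(\gamma_ry)_i| .$$
Let $A_w=1$ at all other places. Then $A$ is a lattice. Its local norms do not depend
on $\sigma$, so $h_A$ and $g^0$ are constant on Galois orbits over $\Q$.

\medskip

Given $x\in\PP^{n-1}(\Qb)$, let $W$ be the span of the conjugates of $x^{(D)}$. This
subspace is defined over $\Q$. Choose conjugates $x_1,...,x_s$ which give a basis of
it. If $s=M$, then Lemma 3.2 proves the claim for $x$.

\medskip

So suppose that $s<M$, and let $\xi\in\bigwedge^s\Z^M$ be a primitive Pl\"ucker vector
of $W$. For each $r$, the vector $\xi^r=(\bigwedge^s\rho(\gamma_r))\xi$ is also
primitive. Each of its coordinates $\xi^r_I$ has a weight ${\rm wt}(I)\in[-B,B]$ with
respect to $\alpha_r$. Hadamard's inequality and the product formula, applied to
$x_1^{(D)}\wedge\cdots\wedge x_s^{(D)}$, give:
$$sD\,h_A(x)\ge\log\|\xi\|+\sum_{r=1}^R\sum_{p\in{\cal P}_r}
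\log\max_I\ p^{{\rm wt}(I)/d}\,|\xi^r_I|_p , \eqno(6)$$
where $\|\xi\|$ is the Euclidean norm.

\medskip

Let $m_r$ be the largest weight of a nonzero coordinate of $\xi^r$. The two values of
$m_r$ belonging to $(\gamma,\alpha)$ and $(\gamma,-\alpha)$ have a nonnegative sum,
which is zero only if the one-parameter subgroup preserves $W$. Since $\rho$ is
irreducible, they cannot all preserve $W$. Therefore $\sum_rm_r\ge1$.

\medskip

Fix a nonzero coordinate of $\xi^r$ of weight $m_r$. It is an integer of size at most
$C_1\|\xi\|$, where $C_1\ge1$ depends only on $n$ and $D$. A prime $p\in{\cal P}_r$
which does not divide it contributes at least $m_r(\log p)/d$ to (6). A prime which
does divide it contributes at least $(m_r-2B)(\log p)/d$, because $\xi^r$ is
primitive. So:
$$sD\,h_A(x)\ge\log\|\xi\|+H-RB-\frac{2RB}d\log(C_1\|\xi\|)\ge H-RB-\log C_1 .$$

By (3), $g^0\ge h_A-C_2$ with $C_2$ independent of $A$. Thus $g^0(x)\ge b^0/n$ if $H$
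is large enough, and the claim is proved.

\bigskip

{\bf Proof of the Hermite Constant Theorem:} The lower bounds have just been proved.
Now let $n=2$, and let $A$ be any lattice over a full field $K$. Implied constants in
this proof are absolute. We write $\kappa_v=\kappa_2(k_v)$ and $\kappa=\kappa_2(S)$, and
$p$ always denotes a prime in $S$.

\medskip

For distinct points $x$ and $x'$, the product formula for $x\wedge x'$ gives
$h_A(x)+h_A(x')\ge0$. A point of negative height therefore equals all of its
conjugates over $K$, so it lies in $\PP^1(F_S)$ and there is nothing to prove. We may
thus assume that:
$$h_A\ge0\ \mbox{ on }\PP^1(\Qb). \eqno(7)$$

Let ${\rm d}(x,x')=|x\wedge x'|/(\|x\|\,\|x'\|)$ be the chordal distance. For a unit
form $\ell$, the number $|\ell(x)|/\|x\|$ is the distance from $x$ to the zero of
$\ell$. In particular $b(\nu^0)=a_v$, so both equal $-2\kappa_v$ by Lemma 2.5, and
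$b^0=a=-2\kappa$. Define:
$$u_v(x):=\log\|x\|-\phi^0(x)\ge0\ \mbox{ on }\PP^1(\C_v),\qquad
U_v(x):=\big\langle u_v(A_\sigma\sigma(x))\big\rangle_v\ \mbox{ on }\PP^1(\Qb).$$

We begin with an explicit form of Lemma 2.2 at a prime $p$. For $s\ge0$, exactly
$n_s=(q+1)q^{\lfloor s/\tau\rfloor}$ open balls of radius $e^{-s}$ meet $\PP^1(k_p)$,
and they have equal invariant measure. Hence $u_p(x)$ is the integral of $1/n_s$ over
the values of $s$ for which $x$ lies in one of these balls. In particular:
$$0\le u_p\le\int_0^\infty\frac{ds}{n_s}=2\kappa_p\le\frac{4\log p}{3p}<1 .$$

Given $N\ge2$ distinct points of $\PP^1(\C_p)$, let $N_s$ be the number of them lying
in these balls. By the Cauchy--Schwarz inequality, the number of ordered pairs at
distance less than $e^{-s}$ is at least
$$\max\Big(0,\frac{N_s^2}{n_s}-N_s\Big)\ge\frac{2NN_s-N^2}{n_s}-\min\Big(N,\frac{N^2}{n_s}\Big).$$
Since $n_s\ge e^s$, the integral of the last minimum is at most $N(\log N+1)$.
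Integrating over $s$, we obtain:
$$\frac1{N(N-1)}\sum_{i<j}\log{\rm d}(x_i,x_j)\le
\kappa_p-\frac1N\sum_iu_p(x_i)+\frac{\log N+2}{2(N-1)}. \eqno(8)$$

At $v=\infty$, Lemma 2.2 gives the same inequality with some error term
$\epsilon_N>0$ tending to zero. We take one sequence $\epsilon_N$ which serves for
both $\R$ and $\C$. Let $\pi_S(t)$ count the primes of $S$ up to $t$. Fix an integer
$y\ge2$, and set:
$$\omega:=\sup_{N\ge y}\Big(\epsilon_N+\frac{2\,\pi_S(2N)\log(2N)}N\Big),\qquad
T(t):=\sum_{p>t}2\kappa_p .$$
Notice that:
$$T(N)-T(2N)\le\omega\quad\mbox{for all integers } N\ge y. \eqno(9)$$

We will show that infinitely many $x\in\PP^1(F_S)$ satisfy:
$$h_A(x)\le\kappa+O(\omega)+\max\big(0,\ C_0+\log y-T(y)/4\big), \eqno(\dagger)$$
where $C_0$ is an absolute constant. Both parts of the theorem follow from this. For
(i), take $y=2$; then $\omega=O(1)$ by Chebyshev's estimate. For (ii), density zero
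implies that $\omega$ is as small as we like for large $y$, uniformly in $t$. With $y$
fixed, $T(y)\to\infty$ as $t\to\infty$, so the last term of $(\dagger)$ is eventually
zero.

\medskip

{\bf Proof of $(\dagger)$:} We sort the small points according to the scale at which
they become small. Let:
$$\Delta_N(x):=h_A(x)+\big(\kappa_\infty-U_\infty(x)\big)+\sum_{p\le N}\big(\kappa_p-U_p(x)\big).$$

Argue as in Lemma 3.2, using (8) at $\infty$ and at the primes $p\le N$, and
${\rm d}\le1$ at all other places. If $N\ge y$, this shows that the mean of $\Delta_N$
over any $N$ distinct algebraic points is at least $-\omega$. So, with $y_j=2^jy$, the
set
$${\cal B}_j:=\{x\in\PP^1(\Qb)\ |\ \Delta_{y_j}(x)<-\omega\}$$
has fewer than $y_j$ elements. It is stable under conjugation over $K$.

\medskip

Say that ${\cal B}_j$ is {\it barred at} $p$ if
$$p>4y_j\quad\mbox{and}\quad T(p)\le\tfrac34T(y_j).$$
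For $w$ above $p$, remove from $\PP^1(K_w)$ every residue class which is the reduction
of $A_wx$ for some $x$ in a set barred at $p$. Let $\nu_w$ be the invariant measure,
conditioned on the zero of $\ell$ lying in one of the remaining classes. At the
archimedean places, use the invariant measure. This is our weighting.

\medskip

First we check that it costs very little. Suppose $j$ is the largest index barred at
$p$. Then the proportion of classes removed is at most $\eta_p:=2y_j/p<1/2$. (Set
$\eta_p=0$ if nothing is barred.) By (9),
$$T(p)\le3\big(T(y_j)-T(p)\big)\le3\omega\big(\log_2(p/y_j)+1\big),$$
so that $\eta_p\le4\cdot2^{-T(p)/(3\omega)}$. The intervals $[T(p),T(p)+2\kappa_p)$
are disjoint, and for $p>y$ they have length at most $\omega$. Therefore:
$$E:=\sum_p4\kappa_p\eta_p=O\Big(\int_0^\infty2^{-t/(3\omega)}\,dt\Big)=O(\omega).$$

Let $u_w=\log\|\cdot\|-\phi_w$ for $w$ above $p$. Points in different residue classes
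are at distance one. So $u_w$ vanishes at every point whose reduction is not a
remaining class. At the other points, $u_w$ is $u_p$ divided by the proportion of
remaining classes, so that $u_p\le u_w\le u_p+4\kappa_p\eta_p$ there. It follows that
$b(\nu_w)\le-2\kappa_p$, and hence that:
$$b\le-2\kappa,\qquad h_A\le g+2\kappa+E\ \mbox{ on }\PP^1(F_S). \eqno(10)$$

Next we bound $g$ from below at an arbitrary algebraic point $x$. If $x$ lies in no
${\cal B}_j$, take $j$ so large that $y_j$ exceeds every prime in $S$. Then
$$g(x)+\kappa+E\ge\Delta_{y_j}(x)\ge-\omega .$$

Otherwise, let $j$ be the least index with $x\in{\cal B}_j$. At the primes where
${\cal B}_j$ is barred, $u_w$ vanishes on all the conjugates of $x$. Among the other
primes $p>y_j$, those with $p\le4y_j$ have $\sum2\kappa_p\le2\omega$, and those with
$T(p)>\frac34T(y_j)$ have $\sum2\kappa_p\le\frac14T(y_j)$. So:
$$g(x)+\kappa+E\ \ge\ \Delta_{y_j}(x)+\tfrac12T(y_j)-2\omega-\tfrac14T(y_j).$$

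If $j\ge1$, then $\Delta_{y_j}(x)\ge\Delta_{y_{j-1}}(x)-\omega\ge-2\omega$, by (9) and
the choice of $j$. If $j=0$, then (3), (7) and Mertens' estimate give
$$\Delta_y(x)\ge-O(1)-\sum_{p\le y}\kappa_p\ge-C_0-\log y .$$

In every case we have found the same lower bound, namely:
$$m\ge-\kappa-E-4\omega-\max\big(0,\ C_0+\log y-T(y)/4\big).$$
Theorem 3.3 now provides infinitely many $x\in\PP^1(F_S)$ with $g(x)\le b-m+\omega$.
By (10), these points satisfy $(\dagger)$.

\newpage

\nt {\bf 5. The Bound of Fili, Petsche and Pritsker:} When $n=2$ and $A$ is the
identity, $h_A(\alpha:1)$ is the Arakelov height $h_{\rm Ar}(\alpha)$ of an algebraic
number. Suppose that $k_p=\Q_p$ for all primes in $S$. The following inequality is
proved in \cite{FPP} by potential theory.

\bigskip

\nt {\bf (Fili, Petsche and Pritsker's) Bound:}
$$\liminf_{\alpha\in F_S}h_{\rm Ar}(\alpha)\ \ge\ \kappa_2(k_\infty)+
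\frac12\sum_{p\in S}\frac{p\log p}{p^2-1}.$$

The right side is $\kappa_2(S)$. Part (i) of the Euler Product Theorem extends this
bound to all lattices of all ranks, and part (ii) shows that the extension is best
possible. But we can also say something about the standard lattice itself. It
satisfies (7), so $(\dagger)$ applies to it and produces infinitely many points.

\medskip

\nt {\bf Corollary (of the Hermite Constant Theorem):} The two sides of the bound
differ by at most an absolute constant. If $S=S(t)$ for a set ${\cal P}$ of primes of
relative density zero with $\sum_{p\in{\cal P}}(\log p)/p=\infty$, then their difference
tends to zero as $t\to\infty$.

\end{document}
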